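\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\Aclass}{\mathcal A^\delta_K}
\newcommand{\Hclass}{\mathcal H^\delta_r}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Aut}{Aut}

\title{The size of EPPA-witnesses for antipodal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kone\v cn\'y proved the extension property for partial automorphisms (EPPA) for the antipodal classes in Cherlin's list of metrically homogeneous graphs. The resulting bound on the size of a witness is a tower of exponentials whose height grows with the diameter $\delta$. We show that the true growth is $2^{n^{\Theta(\delta)}}$. Every $n$-vertex space in such a class has a coherent witness with $2^{O(n^{\delta-2})}$ vertices, and some spaces need $2^{\Omega(n^{\lfloor\delta/2\rfloor-1})}$ vertices. The same methods give a doubly exponential lower bound in the Solecki--Vershik theorem, and the bounds $n^{\Omega(n)}$ and $2^{O(n^{r-1})}$ for $K_r$-free graphs.
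\end{abstract}

\section{Introduction}
A \emph{partial automorphism} of a graph is an isomorphism between two of its induced subgraphs. For a metric space it is an isometry between two subspaces. Hrushovski~\cite{Hrushovski} showed that every finite graph can be enlarged to a finite graph in which all its partial automorphisms extend to automorphisms. This led to the following notions, the second of which is due to Siniora and Solecki~\cite{SS}.

\begin{definition}
Let $\str A$ be a substructure of a finite structure $\str B$. We call $\str B$ an \emph{EPPA-witness} for $\str A$ if every partial automorphism $\varphi$ of $\str A$ extends to an automorphism $\hat\varphi$ of $\str B$. The assignment $\varphi\mapsto\hat\varphi$ is \emph{coherent} if $\widehat{\varphi'\varphi}=\hat\varphi'\hat\varphi$ whenever the range of $\varphi$ is the domain of $\varphi'$, and a witness is \emph{coherent} if it admits such an assignment. A class has \emph{EPPA} if it contains an EPPA-witness for each of its members.
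\end{definition}

Herwig~\cite{Herwig} proved EPPA for $K_r$-free graphs, and Solecki~\cite{Solecki} and Vershik~\cite{Vershik} proved it for metric spaces. Many further classes of metric spaces come from Cherlin's list~\cite{Cherlin} of \emph{metrically homogeneous graphs}, the connected graphs in which every finite partial isometry of the path metric extends to an automorphism. Aranda et al.~\cite{Aranda} settled EPPA for these classes apart from some antipodal ones. Evans, Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril~\cite{EHKN} then treated antipodal spaces of diameter~3 (see~\cite{BHK} for recent work on the related two-graphs). Finally, Kone\v cn\'y~\cite{Konecny} proved EPPA for all the antipodal classes $\Aclass$. He also indicated how to obtain coherence and how to handle the variants $\Hclass$ with Henson constraints. These classes are defined in Section~\ref{sec:classes}.

Already Hrushovski asked how large a witness has to be. For $n$-vertex graphs the answer lies between $\Omega(2^n/\sqrt n)$ and $n2^{n-1}$, see Bradley-Williams, Cameron, Hubi\v cka and Kone\v cn\'y~\cite{BCHK}. For antipodal spaces of diameter~3, the witnesses of~\cite{EHKN} have at most $n2^n$ vertices. For larger diameters much less was known. The construction of Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril for metric spaces~\cite{HKNmetric} removes non-metric cycles one size at a time and pays an exponential for each size. Their general theorem~\cite{HKN}, on which~\cite{Konecny} rests, is proved by a similar iteration. In both cases one obtains a tower of exponentials whose height grows with the diameter. We are not aware of any earlier superexponential lower bound for metric spaces.

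We replace the tower by an exponential of a polynomial, and we determine the degree of the polynomial up to a factor of two.

\begin{theorem}\label{thm:main}
Let $\Aclass$ be an antipodal class from Cherlin's list. Put $k=\delta-2$ if the class is bipartite and $k=\delta-1$ otherwise, and assume that $k\geq2$.
\begin{enumerate}
\item Every $n$-vertex member of the class has a coherent EPPA-witness in the class with at most $2^{Cn^{k-1}}$ vertices, where $C=2^{2^{k+2}}$.
\item Let $n\geq12k$ and $m=\lfloor n/(6k)\rfloor$. The class has a member with at most $n$ vertices such that every metric space which is an EPPA-witness for it has at least
\[
2^{m^{k/2}}\ \text{ vertices if $k$ is even,}\qquad m^{m^{(k-1)/2}}\ \text{ vertices if $k$ is odd.}
\]
\end{enumerate}
Both parts also hold for $\Hclass$ with $k=\delta-1$, the bound in the first part being $2^{O(n^{\max(k,r)-1})}$ for fixed $\delta$ and $r$.
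\end{theorem}

The excluded case $k=1$ is trivial: each space in that class embeds into a finite complete bipartite graph minus a perfect matching, whose path metric is its own witness. Thus $\Aclass$ has witnesses of size $2^{O(n)}$ if and only if $\delta=3$, or $\delta=4$ and the class is bipartite.

The proof for $\Aclass$ uses no earlier EPPA theorem. For $\Hclass$ we apply Herwig's theorem to a single graph which depends only on $r$. Our methods also give new bounds for the classical examples.

\begin{theorem}\label{thm:other}\leavevmode
\begin{enumerate}
\item Fix $\delta\geq3$. Every $n$-vertex metric space with distances in $\{0,\ldots,\delta\}$ has a coherent EPPA-witness of the same kind with $2^{O(n^{\delta-1})}$ vertices.
\item For every $h\geq1$ there is an integer-valued metric space with $6h+1$ vertices such that every metric space which is an EPPA-witness for it has at least $2^{3^h}$ vertices.
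\item Fix $r\geq3$. Every $n$-vertex $K_r$-free graph has a coherent $K_r$-free EPPA-witness with $2^{O(n^{r-1})}$ vertices. For every $m\geq2$ there is a $K_r$-free graph with $4m+r-2$ vertices whose $K_r$-free EPPA-witnesses all have at least $m^m$ vertices.
\end{enumerate}
\end{theorem}

For $K_r$-free graphs, the best earlier bounds known to us are an exponential lower bound and the doubly exponential upper bound given by the method of Hodkinson and Otto~\cite{HO}, see~\cite{BCHK}. A lower bound of the same shape as ours was proved by Letzter and Sahasrabudhe~\cite{LS} for a different problem, the size of existentially complete triangle-free graphs.

\section{Preliminaries}
All structures are finite. We write $\str A$ for a structure and $A$ for its vertex set, and put $[t]=\{1,\ldots,t\}$. Distances are integers, except that the witnesses in our lower bounds may have real distances. All congruences are modulo~2.

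\subsection{Antipodal classes}\label{sec:classes}
Let $\delta\geq3$, and let $1\leq K\leq\delta/2$ or $K=\delta$. Following~\cite{Konecny}, we write $\Aclass$ for the class of metric spaces with distances at most $\delta$ in which the sides $a,b,c$ of every triangle satisfy $a+b+c\leq2\delta$ and, if $a+b+c$ is odd, also
\[
2K\leq a+b+c\leq2(\delta-K)+2\min(a,b,c).
\]
The class is \emph{bipartite} if $K=\delta$. Then all perimeters are even, so each member splits into two \emph{sides}, with odd distances exactly between different sides. Throughout, $k=\delta-2$ in the bipartite case and $k=\delta-1$ otherwise.

We call a metric space \emph{closed} (of diameter $\delta$) if every vertex $x$ has an \emph{antipode} $\bar x$ such that
\begin{equation}\label{eq:antipode}
d(x,y)+d(\bar x,y)=\delta\qquad\text{for all }y.
\end{equation}
Then $\bar x$ is the only vertex at distance $\delta$ from $x$, and $x\mapsto\bar x$ is an isometric involution. The following description is standard.

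\begin{observation}\label{obs:closure}
The members of $\Aclass$ are exactly the subspaces of those closed spaces of diameter $\delta$ which have no triangle of odd perimeter less than $2K$.
\end{observation}
\begin{proof}
Replacing a vertex by its antipode turns a triangle $(a,b,c)$ into $(a,\delta-b,\delta-c)$. The new triple satisfies the triangle inequalities if and only if $a+b+c\leq2\delta$. Its perimeter has the parity of $a+b+c$, and it is less than $2K$ if and only if $a+b+c>2(\delta-K)+2a$. Triangles with a repeated vertex have even perimeter. Hence all the subspaces in question belong to $\Aclass$.

Conversely, given $\str A\in\Aclass$, add a vertex $\bar x$ for every $x\in A$ and put $d(\bar x,\bar y)=d(x,y)$ and $d(\bar x,y)=\delta-d(x,y)$. By the same calculation, identifying vertices at distance zero yields a closed space of the required kind.
\end{proof}

We call the space constructed in this proof the \emph{closure} of $\str A$. For $\delta\geq4$ and $r\geq3$, the class $\Hclass$ consists of those members of $\mathcal A^\delta_1$ whose closure has no $r$ vertices at mutual distance~1.

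\subsection{Completions}
Both of our bounds use a simple way of producing closed spaces. It is a variant of the completions of~\cite{Aranda}. As in~\cite{Konecny}, the choices which cannot be made canonically are delegated to an auxiliary function.

\begin{definition}
Let $B$ be a set with an involution $x\mapsto\bar x$. A \emph{middle function} on $B$ (for the class $\Aclass$) is a symmetric function $\mu\colon B^2\to\mathbb Z$ such that $\mu(x,y)\geq k/2$ and $\mu(x,y)+\mu(\bar x,y)=\delta$ for all $x,y$. In the bipartite case we also require that $\mu(x,y)\equiv\epsilon(x)+\epsilon(y)$ for some $\epsilon\colon B\to\mathbb Z_2$.
\end{definition}

\begin{lemma}\label{lem:completion}
Let $\mu$ be a middle function on $B$, and let $\rho$ be a metric on $B$ with values in $\{0,1,\ldots,\infty\}$ such that $\rho(\bar x,\bar y)=\rho(x,y)$ and $\rho(x,\bar x)\geq\delta$ for all $x,y$. In the non-bipartite case assume that $\rho$ has no triangle of odd perimeter less than $2K$. In the bipartite case assume that $\rho(x,y)\equiv\mu(x,y)$ whenever $\rho(x,y)$ is finite. Then
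\[
d(x,y)=\begin{cases}
\rho(x,y)&\text{if }\rho(x,y)<\delta/2,\\
\delta-\rho(\bar x,y)&\text{if }\rho(\bar x,y)<\delta/2,\\
\mu(x,y)&\text{otherwise}
\end{cases}
\]
makes $B$ a closed member of $\Aclass$. If $k\geq3$, then $d(x,y)=1$ if and only if $\rho(x,y)=1$.
\end{lemma}
\begin{proof}
The first two cases are exclusive because $\rho(x,y)+\rho(\bar x,y)\geq\delta$. Clearly $d$ is symmetric and satisfies~\eqref{eq:antipode}. Call a pair $xy$ \emph{short} if $\rho(x,y)<\delta/2$. All other pairs satisfy $d(x,y)\geq k/2$. This shows that $d$ vanishes exactly on the diagonal, and it proves the last assertion. In the bipartite case $d\equiv\mu$, so all perimeters are even.

Take $x,y,z\in B$ and put $a=d(x,y)$, $b=d(y,z)$ and $c=d(z,\bar x)$. The inequality $d(x,z)\leq a+b$ is equivalent to $a+b+c\geq\delta$. It is enough to prove $a+b+c>k$, since $a+b+c\equiv\delta$ in the bipartite case. Note that replacing $(x,y,z)$ by $(y,z,\bar x)$ permutes the three pairs cyclically, up to the involution.

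If one of $a,b,c$ is zero, the other two sum to $\delta$. So let all be positive. If at least two of the three pairs are not short, then $a+b+c\geq k+1$. If all are short, then $a+b+c\geq\rho(x,\bar x)\geq\delta$. Otherwise we may assume that exactly $xy$ and $yz$ are short, so that $a+b\geq\rho(x,z)$. If $xz$ is short, then $c=\delta-\rho(x,z)$ and we are done. If it is not, then $a+b+c\geq\delta/2+k/2>k$. Thus $d$ is a metric.

It remains to exclude, in the non-bipartite case, a triangle of odd perimeter at most $2K-1\leq k$. Its sides are positive, so it has at least two short pairs. If it had exactly two, their lengths would sum to at least $\delta/2$ and the perimeter would exceed $k$. So all three pairs are short, which contradicts the assumption on $\rho$. Observation~\ref{obs:closure} finishes the proof.
\end{proof}

\section{The upper bound}\label{sec:upper}
In this section we prove the following proposition.

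\begin{prop}\label{prop:upper}
Let $k\geq2$ and let $\str A\in\Aclass$ be closed with $2n$ vertices. Then $\str A$ has a coherent EPPA-witness $\str B\in\Aclass$ with $\log_2|B|\leq2^{2^{k+2}}n^{k-1}$. If $\str A\in\Hclass$, then it has a coherent EPPA-witness $\str B\in\Hclass$ with $\log_2|B|=O(n^{\max(k,r)-1})$.
\end{prop}

\subsection{Motivation}
We will build an edge-labelled graph with the required symmetries and apply Lemma~\ref{lem:completion} to its shortest-path metric. For this we have to exclude walks of length less than $\delta$ between antipodes and short closed walks of odd length. Apart from parity conditions, these obstacles have at most $k$ edges.

In the method of valuation functions~\cite{HO,HKNmetric,HKN}, a vertex receives one coordinate for each obstacle through it in the previous witness. This is the source of the tower. We index the coordinates by the $k$-tuples of $\str A$ instead, so each vertex needs only $O(n^{k-1})$ of them. A coordinate can no longer be a single bit, but it only has to deal with $k$ vertices of $\str A$. It can therefore take values in a \emph{gadget} whose size does not depend on $n$.

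Fix $\str A$ as in Proposition~\ref{prop:upper}, and let $\mathcal P$ be the set of its partial automorphisms whose domains are closed under antipodes. By~\eqref{eq:antipode}, every partial automorphism extends uniquely to the antipodes of its domain, and this respects composition. Hence it suffices to extend the members of $\mathcal P$ coherently.

\subsection{Frames and gadgets}
\begin{definition}
A \emph{frame} consists of a finite set $B$ with an involution $x\mapsto\bar x$, a map $\psi\colon A\to B$, and a coherent assignment of a permutation $\hat\varphi$ of $B$ to every $\varphi\in\mathcal P$. We require that $\psi$ and all $\hat\varphi$ commute with the involutions, and that $\hat\varphi(\psi(v))=\psi(\varphi(v))$ for $v\in\dom(\varphi)$.

An \emph{edge of length $a$} of the frame is a pair $(g\psi(u),g\psi(v))$, where $d(u,v)=a$ and $g$ lies in the group generated by the permutations $\hat\varphi$.
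\end{definition}

The involution may have fixed points, $\psi$ need not be injective, and a pair may be an edge of several lengths. If $xy$ is an edge of length $a$, then $yx$ is an edge of length $a$, $x\bar y$ is an edge of length $\delta-a$, and $xx$ is an edge of length $0$. Every edge of length $0$ is a loop. A Cartesian product of frames is a frame, and the projections of its edges are edges of the same length.

For $\vec u,\vec v\in A^t$ and $S\subseteq[t]$, write $\vec u\sim_S\vec v$ if $d(u_i,u_j)=d(v_i,v_j)$ for all $i,j\in S$.

\begin{definition}
A \emph{$t$-gadget} is a finite set $X$ with a binary relation $R$ and maps $z_1,\ldots,z_t\colon A^t\to X$ such that whenever $\vec u\sim_S\vec v$, some automorphism of $(X,R)$ sends $z_i(\vec u)$ to $z_i(\vec v)$ for all $i\in S$.
\end{definition}

\begin{lemma}\label{lem:gadget}
For every $t$-gadget there is a frame $B$ of size $2n|X|^{2t(2n)^{t-1}}$ whose involution has no fixed point and which has the following property. For all $x_1,\ldots,x_t\in B$ there are $y_1,\ldots,y_t\in X$ such that whenever $x_ix_j$ is an edge of length $a$, there is $\vec w\in A^t$ with $d(w_i,w_j)=a$ and
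\[
y_i\mathrel Ry_j\iff z_i(\vec w)\mathrel Rz_j(\vec w).
\]
\end{lemma}
\begin{proof}
For $v\in A$ put $I_v=\{(\vec u,i)\in A^t\times[t]:u_i\in\{v,\bar v\}\}$, so that $|I_v|=2t(2n)^{t-1}$. Let $B$ consist of all pairs $(v,\chi)$ with $v\in A$ and $\chi\colon I_v\to X$. Define
\[
\overline{(v,\chi)}=(\bar v,\chi)\qquad\text{and}\qquad\psi(v)=(v,\chi_v),\quad\text{where }\chi_v(\vec u,i)=z_i(\vec u).
\]
Then $\psi$ commutes with the involutions.

Let $\pi$ be a permutation of $A$ commuting with the involution, and let $\gamma=(\gamma_{\vec u})_{\vec u\in A^t}$ be a family of automorphisms of $(X,R)$. Put
\[
\theta_{\pi,\gamma}(v,\chi)=(\pi v,\chi'),\qquad\text{where }\chi'(\pi\vec u,i)=\gamma_{\vec u}(\chi(\vec u,i)).
\]
These maps are permutations of $B$ which commute with the involution. They form a group, because
\begin{equation}\label{eq:composition}
\theta_{\pi',\gamma'}\theta_{\pi,\gamma}=\theta_{\pi'\pi,\gamma''}\qquad\text{with }\gamma''_{\vec u}=\gamma'_{\pi\vec u}\gamma_{\vec u}.
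\end{equation}

Order $A$ so that antipodes are consecutive. For $\varphi\in\mathcal P$, let $\pi=\pi_\varphi$ be the permutation of $A$ which extends $\varphi$ and is increasing outside $\dom(\varphi)$. It commutes with the involution, and $\varphi\mapsto\pi_\varphi$ is coherent (this device is from~\cite{SS}). For every $S\subseteq[t]$ choose a representative of each class of $\sim_S$. If $\vec u$ has representative $\vec u^{\,0}$, choose $\beta_{S,\vec u}\in\Aut(X,R)$ sending $z_i(\vec u^{\,0})$ to $z_i(\vec u)$ for all $i\in S$. Now put $\hat\varphi=\theta_{\pi,\gamma}$, where
\[
\gamma_{\vec u}=\beta_{S,\pi\vec u}\,\beta_{S,\vec u}^{-1}\qquad\text{for }S=\{i:u_i\in\dom(\varphi)\}.
\]
Since $\vec u\sim_S\pi\vec u$, the map $\gamma_{\vec u}$ sends $z_i(\vec u)$ to $z_i(\pi\vec u)$ for $i\in S$. Hence $\hat\varphi(\psi(v))=\psi(\varphi(v))$ for $v\in\dom(\varphi)$. If the domain of $\varphi'$ is the range of $\varphi$, then the pairs $(\varphi,\vec u)$, $(\varphi',\pi\vec u)$ and $(\varphi'\varphi,\vec u)$ give the same set $S$. Coherence now follows from~\eqref{eq:composition}, so $B$ is a frame.

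Given $x_i=(v_i,\chi_i)$ for $i\in[t]$, put $\vec v=(v_1,\ldots,v_t)$ and $y_i=\chi_i(\vec v,i)$. Suppose that $x_ix_j$ is an edge of length $a$. Then it is the image of $(\psi(u),\psi(u'))$ under some $\theta_{\pi,\gamma}$, where $d(u,u')=a$. The tuple $\vec w=\pi^{-1}\vec v$ has $w_i=u$ and $w_j=u'$. Moreover, $y_i=\gamma_{\vec w}(z_i(\vec w))$ and $y_j=\gamma_{\vec w}(z_j(\vec w))$, which proves the equivalence.
\end{proof}

\subsection{A gadget for walks}
Herwig and Lascar~\cite{HL} proved EPPA for graphs by representing vertices by sets with prescribed intersections. We need a representation of this kind for partial orders.

\begin{lemma}\label{lem:poset}
Let $\Omega$ be a set of size $2^{2^t}$ and let $\preceq$ be a partial order on $[t]$ such that $i\preceq j$ implies $i\leq j$. For $S\subseteq[t]$, let $\sigma(S)$ be the sum of $2^{t-i}$ over all $\preceq$-minimal elements $i$ of $S$. There are sets $Z_1,\ldots,Z_t\subseteq\Omega$ such that $Z_i\subseteq Z_j$ if and only if $i\preceq j$, and
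\[
\Bigl|\bigcap_{i\in S}Z_i\Bigr|=2^{2^t-\sigma(S)}\qquad\text{for every }S\subseteq[t].
\]
\end{lemma}
\begin{proof}
Put $c(S)=2^{2^t-\sigma(S)}$. Below, $U$ and $U'$ range over the upward closed subsets of $([t],\preceq)$. Such a set is determined by its minimal elements, so the numbers $c(U)$ are distinct powers of two.

Suppose that $U\subsetneq U'$, and let $i$ be the least integer in $U'\setminus U$. The two sets contain the same integers below $i$, and hence the same minimal elements below $i$. Moreover, $i$ is minimal in $U'$, because a predecessor would lie in $U$ and force $i\in U$. Therefore $\sigma(U')>\sigma(U)$. It follows that $\sum_{U'\supsetneq U}c(U')<c(U)$. By downward induction, the integers defined by
\[
w(U)=c(U)-\sum_{U'\supsetneq U}w(U')
\]
satisfy $0<w(U)\leq c(U)$. Their sum is $c(\emptyset)=|\Omega|$.

Partition $\Omega$ into sets $\Omega_U$ of size $w(U)$ and put $Z_i=\bigcup_{U\ni i}\Omega_U$. As all parts are nonempty, $Z_i\subseteq Z_j$ holds exactly when every $U$ containing $i$ contains $j$, that is, when $i\preceq j$. Finally, if $U$ is the upward closure of $S$, then $|\bigcap_{i\in S}Z_i|=\sum_{U'\supseteq U}w(U')=c(U)=c(S)$.
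\end{proof}

For nonnegative integers $c$ and $\ell$, write $c\trianglelefteq\ell$ if $c\leq\ell$ and the number $c+\ell$ is even or greater than $2K$.

\begin{lemma}\label{lem:walk}
Let $t\geq2$ and let $\vec a=(a_1,\ldots,a_{t-1})$ be nonnegative integers. There is a frame $B_{\vec a}$ with
\[
\log_2|B_{\vec a}|\leq\bigl(1+t2^t2^{2^t}\bigr)n^{t-1}
\]
whose involution has no fixed point and in which the following holds. If $x_ix_{i+1}$ is an edge of length $a_i$ for every $i<t$ and $x_1x_t$ is an edge of length $c$, then $c\trianglelefteq a_1+\cdots+a_{t-1}$.
\end{lemma}
\begin{proof}
Given $\vec v\in A^t$, put $i\preceq j$ if $i\leq j$ and $d(v_i,v_j)\trianglelefteq a_i+\cdots+a_{j-1}$. This relation is reflexive and antisymmetric. To see that it is transitive, let $a,b,c$ be the distances among three vertices of $\str A$, and suppose that $a\trianglelefteq\ell$ and $b\trianglelefteq\ell'$. Then $c\leq\ell+\ell'$. If $c+\ell+\ell'$ is odd, then one of the numbers $a+b+c$, $a+\ell$ and $b+\ell'$ is odd, and thus greater than $2K$. By the triangle inequality, each of these three numbers is at most $c+\ell+\ell'$. Hence $c\trianglelefteq\ell+\ell'$.

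Let $X$ be the power set of $\Omega$, let $R$ be inclusion, and let $z_1(\vec v),\ldots,z_t(\vec v)$ be the sets which Lemma~\ref{lem:poset} gives for this order. If $\vec u\sim_S\vec v$, the two orders agree on $S$. So the families $(z_i(\vec u))_{i\in S}$ and $(z_i(\vec v))_{i\in S}$ have the same intersection sizes. By inclusion--exclusion, corresponding cells of their Venn diagrams have equal sizes, and some permutation of $\Omega$ sends one family to the other. We have therefore defined a $t$-gadget.

Let $B_{\vec a}$ be the frame from Lemma~\ref{lem:gadget}. Its size is as claimed, since $\log_2(2n)\leq n$. For $x_1,\ldots,x_t$ as in the statement, take the sets $y_1,\ldots,y_t$ provided by that lemma. The edges $x_ix_{i+1}$ give $y_1\subseteq y_2\subseteq\cdots\subseteq y_t$. The edge $x_1x_t$ shows that $y_1\subseteq y_t$ is equivalent to $c\trianglelefteq a_1+\cdots+a_{t-1}$.
\end{proof}

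\subsection{An invariant middle function}
The next frame is essentially the construction of~\cite{EHKN}, with some care for pairs at distance $\delta/2$.

\begin{lemma}\label{lem:middle}
There is a frame $B_0$ of size at most $2n4^n$ with a middle function $\mu$ which is invariant under all $\hat\varphi$. In the bipartite case, $\mu(\psi(u),\psi(v))\equiv d(u,v)$ for all $u,v\in A$.
\end{lemma}
\begin{proof}
If the class is non-bipartite and $\delta$ is even, take a single point and $\mu=\delta/2$.

In the bipartite case, every $\varphi\in\mathcal P$ either preserves the sides or swaps them (we agree that the empty map preserves them). If $\delta$ is odd, take $B_0=\mathbb Z_2$ with $\bar x=x+1$. Let $\psi(v)$ be the side of $v$, let $\hat\varphi$ be the action of $\varphi$ on the sides, and let $\mu(x,y)$ be the one of the numbers $(\delta\pm1)/2$ which is congruent to $x+y$.

Two cases remain. Let $D$ be the linearly ordered set of all pairs $[v]=\{v,\bar v\}$. If the class is non-bipartite and $\delta$ is odd, let $\pi_\varphi$ be the permutation of $D$ which extends the map induced by $\varphi$ and is increasing elsewhere. If the class is bipartite and $\delta$ is even, each $[v]$ lies in one side. In this case we first add dummy elements to $D$ so that each side has $n$ elements. We then let $\pi_\varphi$ extend the induced map, act on the sides as $\varphi$ does, and be increasing on the remaining part of each side. In both cases $\varphi\mapsto\pi_\varphi$ is coherent.

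Put $B_0=D\times\{\pm1\}^D$ and $\overline{(e,\xi)}=(e,-\xi)$, and define
\[
\eta\bigl((e,\xi),(e',\xi')\bigr)=\xi(e')\xi'(e).
\]
This function is symmetric and $\eta(\bar x,y)=-\eta(x,y)$. Choose representatives $v_1,\ldots,v_n$ of the antipodal pairs. Let $\xi_{v_i}([v_j])=-1$ if $j<i$ and $d(v_i,v_j)>\delta/2$, let all other values of $\xi_{v_i}$ be $1$, and let $\xi_{\bar v_i}=-\xi_{v_i}$. Put $\psi(v)=([v],\xi_v)$. Then $\eta(\psi(u),\psi(v))$ is the sign of $\delta/2-d(u,v)$ whenever $d(u,v)\neq\delta/2$.

Let $\varphi\in\mathcal P$, $\pi=\pi_\varphi$ and $E=\{[u]:u\in\dom(\varphi)\}$. For $u\in\dom(\varphi)$ and $e\in D$ put
\[
F_\varphi([u],e)=\xi_u(e)\,\xi_{\varphi(u)}(\pi e).
\]
This does not change when $u$ is replaced by $\bar u$. For $e\notin E$, put $F_\varphi(e,e')=F_\varphi(e',e)$ if $e'\in E$, and $F_\varphi(e,e')=1$ otherwise. Define
\[
\hat\varphi(e,\xi)=(\pi e,\xi^*),\qquad\text{where }\xi^*(\pi e')=F_\varphi(e,e')\xi(e').
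\]
This permutation commutes with the involution and sends $\psi(u)$ to $\psi(\varphi(u))$. If the domain of $\varphi'$ is the range of $\varphi$, the definition gives $F_{\varphi'\varphi}(e,e')=F_{\varphi'}(\pi e,\pi e')F_\varphi(e,e')$. Hence $B_0$ is a frame.

On a pair with first coordinates $e,e'$, the map $\hat\varphi$ multiplies $\eta$ by $F_\varphi(e,e')F_\varphi(e',e)$. This factor is $1$ unless $e=[u]$ and $e'=[v]$ with $u,v\in\dom(\varphi)$. In that case it equals $\eta(\psi(u),\psi(v))\,\eta(\psi(\varphi u),\psi(\varphi v))$, which is again $1$ unless $d(u,v)=\delta/2$.

For odd $\delta$ we can therefore take $\mu=(\delta-\eta)/2$. For even $\delta$, let $\epsilon(e,\xi)\in\mathbb Z_2$ be the side of $e$, and put
\[
\mu(x,y)=\begin{cases}
\delta/2&\text{if }\epsilon(x)+\epsilon(y)\equiv\delta/2,\\
\delta/2-\eta(x,y)&\text{otherwise}.
\end{cases}
\]
This is a middle function with $\mu(x,y)\equiv\epsilon(x)+\epsilon(y)$. It is invariant, because $\epsilon(x)+\epsilon(y)$ is invariant and all pairs on which $\eta$ may change fall under the first case.
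\end{proof}

\subsection{Constructing the witness}
Let $B$ be the product of $B_0$ and the frames $B_{\vec a}$ for $t=k$ and all $\vec a$ with $a_1+\cdots+a_{k-1}\leq k$. There are $\binom{2k-1}{k-1}\leq4^k$ such sequences, so
\[
\log_2|B|\leq3n+4^k\bigl(1+k2^k2^{2^k}\bigr)n^{k-1}\leq2^{4k+2^k}n^{k-1}\leq2^{2^{k+2}}n^{k-1}.
\]
Pull $\mu$ back from $B_0$ to $B$. Let $\rho(x,y)$ be the least total length of a walk from $x$ to $y$ along edges of $B$, or $\infty$ if there is none. Then $\rho$ is a metric, and it is invariant under the involution and under all $\hat\varphi$.

We check the remaining assumptions of Lemma~\ref{lem:completion}. In the bipartite case, the length of every edge $xy$ is congruent to $\mu(x,y)\equiv\epsilon(x)+\epsilon(y)$, and hence so is the length of every walk from $x$ to $y$. This gives the parity assumption, and it shows that walks from $x$ to $\bar x$ have the parity of $\delta$. So in both cases, a walk from $x$ to $\bar x$ of length less than $\delta$ would have length at most $k$. It would have at least one edge, since $x\neq\bar x$. In the non-bipartite case, a triangle of odd perimeter less than $2K$ would give a closed walk of that length, which is again at most $k$.

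Consider a walk of either kind, and let $\lambda\leq k$ be its length. By deleting and inserting loops of length $0$, we can assume that it has exactly $k$ edges. Let $x_1,\ldots,x_{k+1}$ be its vertices and $a_1,\ldots,a_k$ the lengths of its edges. We apply Lemma~\ref{lem:walk} in the factor $B_{(a_1,\ldots,a_{k-1})}$.
\begin{itemize}
\item If $x_{k+1}=\bar x_1$, then $x_1x_k$ is an edge of length $\delta-a_k$. Hence $\delta-a_k\leq\lambda-a_k$, a contradiction.
\item If $x_{k+1}=x_1$, then $a_k\trianglelefteq\lambda-a_k$. Hence $\lambda$ is even or greater than $2K$, a contradiction.
\end{itemize}
Lemma~\ref{lem:completion} thus gives a closed space $\str B\in\Aclass$ on the set $B$.

\subsection{Extending partial automorphisms}
Every $\hat\varphi$ preserves $\rho$, $\mu$ and the involution, so it is an automorphism of $\str B$. It remains to see that $\psi$ is an isometric embedding.

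Let $d_{\str A}(u,v)=a$, $x=\psi(u)$ and $y=\psi(v)$. Then $\rho(x,y)\leq a$ and $\rho(\bar x,y)\leq\delta-a$. Both are equalities, because $\rho(x,\bar x)\geq\delta$. If $a\neq\delta/2$, this gives $d_{\str B}(x,y)=a$. If $a=\delta/2$, then $d_{\str B}(x,y)=\mu(x,y)$ lies between $k/2$ and $\delta-k/2$. In the non-bipartite case, $a$ is the only integer in this range. In the bipartite case, it is the only one of the correct parity. After identifying $\str A$ with its image, $\str B$ is a coherent EPPA-witness for $\str A$.

\subsection{Henson constraints}
Suppose now that $\str A\in\Hclass$, and take $K=1$. For $\vec v\in A^r$, let $G_{\vec v}$ be the graph on $[r]$ in which $i$ and $j$ are adjacent if $d(v_i,v_j)=1$. This graph is not complete. By Herwig's theorem~\cite{Herwig} that $K_r$-free graphs have EPPA, the disjoint union of all non-complete graphs on $[r]$ has a $K_r$-free EPPA-witness $(X,R)$. Let $z_i(\vec v)$ be the vertex $i$ in the copy of $G_{\vec v}$. This is an $r$-gadget whose size depends only on $r$.

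The frame given by Lemma~\ref{lem:gadget} has $2^{O(n^{r-1})}$ elements. No $x_1,\ldots,x_r$ in it are pairwise joined by edges of length $1$, as $y_1,\ldots,y_r$ would form a clique in $X$. Add this frame as one more factor of $B$. Then no $r$ vertices are at mutual $\rho$-distance~$1$. Since $k\geq3$, the last assertion of Lemma~\ref{lem:completion} gives $\str B\in\Hclass$. This completes the proof of Proposition~\ref{prop:upper}.

\section{The lower bound}\label{sec:lower}
In this section we prove the following proposition.

\begin{prop}\label{prop:lower}
Let $k\geq2$, $m\geq2$ and $h=\lfloor k/2\rfloor$. Put $q=2$ if $k$ is even and $q=m$ if $k$ is odd. There is $\str A\in\Aclass$ with at most $6km$ vertices such that every metric space which is an EPPA-witness for $\str A$ has at least $q^{m^h}$ vertices. If $K=1$ and $\delta\geq4$, then $\str A\in\Hclass$ for every $r\geq3$.
\end{prop}

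The idea is to follow the relative density of a set of vertices of the witness, starting from a single vertex. If the set lies in an intersection of $m$ sets, then one of them has, relative to the previous ones, at least the $m$-th root of its density. The symmetries of the witness let us repeat this step $h$ times, and the triangle inequality bounds the final density by $1/q$.

\subsection{Counting vertices of a witness}
\begin{lemma}\label{lem:counting}
Let $\str B$ be an EPPA-witness for a structure $\str A$. For $i\in[h]$ and $p\in B^2$, let $N_i(p)\subseteq B$ be sets such that $g(N_i(p))=N_i(g(p))$ for all $g\in\Aut(\str B)$. Suppose that pairs $p_{i,s}\in A^2$, where $i\in[h]$ and $s\in[m]$, satisfy the following.
\begin{enumerate}
\item[(a)] The sets $N_1(p_{1,s})$ have a common vertex, and $N_i(p_{i,m})\subseteq N_{i+1}(p_{i+1,s})$ for all $i<h$ and all $s$.
\item[(b)] For all $i$ and $s$, some partial automorphism of $\str A$ sends $p_{i,s}$ to $p_{i,m}$, fixes $p_{i,s'}$ for $s'<s$, and fixes $p_{i',s'}$ for $i'<i$ and $s'<m$.
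\item[(c)] There are partial automorphisms $\varphi_1,\ldots,\varphi_q$ of $\str A$ which are defined and agree on all $p_{i,s}$ with $s<m$, are defined on $p_{h,m}$, and for which the sets $N_h(\varphi_t(p_{h,m}))$, $t\in[q]$, are pairwise disjoint.
\end{enumerate}
Then $|B|\geq q^{m^h}$.
\end{lemma}
\begin{proof}
Let $M_0$ consist of one common vertex from~(a), and put $M_i=N_i(p_{i,m})$ for $i\in[h]$. For $i=0,\ldots,h$ we will find a nonempty set $W_i$ which is an intersection of some of the sets $N_{i'}(p_{i',s'})$ with $i'\leq i$ and $s'<m$, and which satisfies
\begin{equation}\label{eq:density}
|W_i\cap M_i|\geq|B|^{-1/m^i}\,|W_i|.
\end{equation}
We start with the empty intersection $W_0=B$. Given $W_{i-1}$, put
\[
V_s=W_{i-1}\cap N_i(p_{i,1})\cap\cdots\cap N_i(p_{i,s})\qquad(0\leq s\leq m).
\]
By~(a), $V_m$ contains $W_{i-1}\cap M_{i-1}$, so $|V_m|/|V_0|\geq|B|^{-1/m^{i-1}}$. Hence $|V_s|/|V_{s-1}|\geq|B|^{-1/m^i}$ for some $s\in[m]$. Put $W_i=V_{s-1}$. An automorphism of $\str B$ extending the map from~(b) preserves $W_i$ and sends $V_s$ onto $W_i\cap M_i$. This proves~\eqref{eq:density}.

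Now extend $\varphi_1,\ldots,\varphi_q$ to automorphisms of $\str B$. They all send $W_h$ to the same set, and they send $W_h\cap M_h$ to pairwise disjoint subsets of it. Thus $q|W_h\cap M_h|\leq|W_h|$, and~\eqref{eq:density} gives $|B|^{1/m^h}\geq q$.
\end{proof}

\subsection{Constructing the space}
Put $\Delta=k+2$. We first work in the bipartite class $\mathcal A^\Delta_\Delta$, and we denote its distances by $\rho$.

Let $\str T$ be the following tree with its path metric. It has a root $o$ and vertices $x_{i,s}$ and $x'_{i,s}$ for $i\in[h]$ and $s\in[m]$. All $x_{1,s}$ and $x'_{1,s}$ are children of $o$. For $i<h$, all $x_{i+1,s}$ are children of $x_{i,m}$ and all $x'_{i+1,s}$ are children of $x'_{i,m}$. So $\str T$ is a path of length $2h$ from $x_{h,m}$ to $x'_{h,m}$ with the leaves $L=\{x_{i,s},x'_{i,s}:s<m\}$ attached to its inner vertices. In particular,
\begin{equation}\label{eq:leaf}
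\rho(v,x_{h,m})+\rho(v,x'_{h,m})=2h+2\qquad\text{for }v\in L,
\end{equation}
and both summands lie between $2$ and $2h$. Any three vertices span a subtree with at most $2h+1$ edges. Hence all perimeters are even and at most $4h+2$, and $\str T\in\mathcal A^\Delta_\Delta$. Its diameter is $2h<\Delta$, so it contains no antipodal pair. In the closure of $\str T$, let $y_{i,s}$ be the antipode of $x'_{i,s}$. Put
\[
p_{i,s}=(x_{i,s},y_{i,s}),\qquad H=\{o\}\cup\{x_{i,s},y_{i,s}:i\in[h],\ s\in[m]\}.
\]
The set $H$ contains one vertex from each antipodal pair of this closure.

Exchanging $x_{i,s}$ with $x_{i,m}$ and $x'_{i,s}$ with $x'_{i,m}$ is an automorphism of the subtree formed by the vertices of depth at most $i$. Extending it to the antipodes and restricting to $H$, we get a $\rho$-isometry between subsets of $H$ as required in~(b). We next define the maps for~(c).

\medskip\noindent\emph{Even $k$.}
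Here $\Delta=2h+2$. Let $(A,\rho)$ be the closure of $\str T$. By~\eqref{eq:leaf}, the vertices $x_{h,m}$ and $y_{h,m}$ have the same distance to each vertex of $L$, and hence also to its antipode. Let $\varphi_1$ be the identity on $H$, and let $\varphi_2$ swap $x_{h,m}$ with $y_{h,m}$ and fix all $p_{i,s}$ with $s<m$. Both are $\rho$-isometries between subsets of $H$.

\medskip\noindent\emph{Odd $k$.}
Here $\Delta=2h+3$. Let $\str T'$ consist of a copy of $L$ and new vertices $u_t,u'_t$ for $t\in[m]$. The distances of $u_t$ and $u'_t$ to the copy of $L$ are those of $x_{h,m}$ and $x'_{h,m}$ to $L$, respectively. For $s\neq t$ we put
\[
\rho(u_s,u_t)=\rho(u'_s,u'_t)=2,\qquad\rho(u_t,u'_t)=2h,\qquad\rho(u_s,u'_t)=2h+2.
\]
A triangle with at most one new vertex has a copy in $\str T$. Every other triangle has sides $(a,a,2)$, $(a,2h+2-a,b)$ or $(2,b,b')$, where $2\leq a\leq2h$ and $b,b'\in\{2h,2h+2\}$. These triples satisfy the triangle inequalities and have even perimeter at most $2\Delta$. So $\str T'\in\mathcal A^\Delta_\Delta$.

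Let $(A,\rho)$ be the disjoint union of the closures of $\str T$ and $\str T'$, with distance $\infty$ between these two components. For $t\in[m]$, let $\varphi_t$ send $L$ to its copy and $(x_{h,m},x'_{h,m})$ to $(u_t,u'_t)$, and extend it to the antipodes. This is a $\rho$-isometry with $\varphi_t(p_{h,m})=(u_t,\bar u'_t)$. Note that $\rho(u_s,\bar u'_t)=1$ for $s\neq t$.

\medskip
In both cases $|A|\leq12hm\leq6km$. We now turn $(A,\rho)$ into a closed space $\str A=(A,d)\in\Aclass$ with the same antipodes. If the class is bipartite and $k$ is even, we take $d=\rho$. Otherwise we apply Lemma~\ref{lem:completion} with the following middle function.
\begin{itemize}
\item In the bipartite case with $k$ odd, let $\epsilon\colon A\to\mathbb Z_2$ record the sides in each component. Let $\mu(x,y)$ be the one of $(\delta\pm1)/2$ which is congruent to $\epsilon(x)+\epsilon(y)$.
\item In the non-bipartite case with $k$ odd, let $\mu=\delta/2$.
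\item In the non-bipartite case with $k$ even, we have $\delta=2h+1$. Let $\mu(x,y)=h+1$ if exactly one of $x,y$ lies in $H$, and $\mu(x,y)=h$ otherwise.
\end{itemize}
The lemma applies because $\rho(x,\bar x)=\Delta\geq\delta$ and all finite perimeters are even.

Within a component, $\rho(\bar x,y)=\Delta-\rho(x,y)$. So for odd $k$, the distance $d(x,y)$ depends only on $\rho(x,y)$ whenever the latter is finite. For even $k$, the same holds for $x,y\in H$. Consequently, all the $\rho$-isometries defined above are partial automorphisms of $\str A$. Pairs at $\rho$-distance $1$ are at distance $1$ in $\str A$. If $K=1$ and $\delta\geq4$, there are no other such pairs by Lemma~\ref{lem:completion}. These pairs form a bipartite graph, so then $\str A\in\Hclass$.

\subsection{Applying the counting lemma}
Let a metric space $\str B$ be an EPPA-witness for $\str A$, and put
\[
N_i(x,y)=\{b\in B:d(b,x)\leq i\text{ and }d(b,y)\geq\delta-i\}.
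\]
The root $o$ lies in every $N_1(p_{1,s})$. As $d(x_{i,m},x_{i+1,s})=d(y_{i,m},y_{i+1,s})=1$, the triangle inequality gives the rest of~(a). We have already verified~(b).

For~(c), observe that $N_h(x,y)$ and $N_h(x^*,y^*)$ are disjoint whenever $d(x,y^*)<\delta-2h$. Let $(x,y)$ and $(x^*,y^*)$ be the images of $p_{h,m}$ under two different maps $\varphi_t$. Then $d(x,y^*)$ is $0$ for even $k$ and $1$ for odd $k$. In both cases it equals $k-2h<\delta-2h$. Lemma~\ref{lem:counting} gives $|B|\geq q^{m^h}$, which proves Proposition~\ref{prop:lower}.

\section{Conclusion}
We can now deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The closure of an $n$-vertex space has at most $2n$ vertices and lies in the same class. Applying Proposition~\ref{prop:upper} to it gives the upper bounds. The lower bounds are Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
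(1) The given space $\str M$ lies in $\mathcal A^{2\delta}_1$. Let $\str A$ be its closure in that class. Let $B$ be the product of the frames from Lemma~\ref{lem:walk} for $t=\delta$ and all $\vec a$ with sum less than $\delta$, and let $\rho$ be its shortest-walk metric. A walk from $\psi(u)$ to $\psi(v)$ of length less than $d_{\str M}(u,v)$ could be written with exactly $\delta-1$ edges, contradicting Lemma~\ref{lem:walk}. So $\psi$ embeds $\str M$ isometrically into $(B,\min(\rho,\delta))$, and this is a coherent witness of the required size.

(2) Take the bipartite class with $k=2h$, and let $m=3$. The verification of (a)--(c) in Section~\ref{sec:lower} involves only the subspace $H$, which has $6h+1$ vertices.

(3) Regard a $K_r$-free graph as a metric space with distance $1$ for edges and $2$ for non-edges. This space lies in $\mathcal H^4_r$. In the witness given by Theorem~\ref{thm:main}, the pairs at distance $1$ form a coherent $K_r$-free witness with $2^{O(n^{r-1})}$ vertices.

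For the lower bound, first let $r=3$. Let $\str G$ be the disjoint union of a star with leaves $x_s,x'_s$ for $s\in[m]$, and the graph on vertices $u_t,u'_t$ for $t\in[m]$ with edges $u_su'_t$ for $s\neq t$. In a triangle-free witness for $\str G$, let $N_1(p)$ be the set of common neighbours of the pair $p$. Put $p_{1,s}=(x_s,x'_s)$, and let $\varphi_t$ send $p_{1,m}$ to $(u_t,u'_t)$ and fix the other leaves. The sets $N_1(u_t,u'_t)$ are pairwise disjoint since there are no triangles. Lemma~\ref{lem:counting} with $h=1$ and $q=m$ gives the bound $m^m$.

For $r>3$, add to $\str G$ a clique of $r-3$ vertices adjacent to all vertices of $\str G$. In a $K_r$-free witness, the common neighbourhood of this clique is a triangle-free witness for $\str G$.
\end{proof}

Theorem~\ref{thm:main} determines the logarithm of the optimal size up to a constant factor when $k=2$. For $k\geq3$ we have not determined the exact exponent of $n$, which lies between $\lfloor k/2\rfloor$ and $k-1$. The simplest open case is that of triangle-free graphs, where the logarithm is $\Omega(n\log n)$ and $O(n^2)$. We expect the upper bounds to be the correct ones. It would also be interesting to know whether the constant $C$ can be reduced to $k^{O(k)}$.

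\end{document}
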